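# Cyclic descent extensions on conjugation-invariant sets of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin, Hegedüs and Roichman proved, non-constructively, that a conjugacy class of $S_n$ has a cyclic descent extension unless its cycle type is $(r^s)$ with $r$ square-free. We strengthen this in two ways. First, we classify all unions of conjugacy classes that have such an extension. This proves Khachatryan-Raziel's conjecture on the solutions of $\pi^d=1$. Second, we construct an extension bijectively on every conjugacy class that has one. We also prove the conjecture that Cellini's cyclic descent set is an extension on exactly two conjugacy classes.

## 1. Introduction

Let $[n]=\{1,\dots,n\}$, with shifts taken modulo $n$. For $\pi\in S_n$ let $\operatorname{Des}(\pi)=\{i<n:\pi(i)>\pi(i+1)\}$. Following [ARR], a *cyclic descent extension* (CDE) on $A\subseteq S_n$ consists of a map $\operatorname{cDes}:A\to2^{[n]}$ and a bijection $\rho:A\to A$ such that, for all $\pi\in A$,
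$$\operatorname{cDes}(\pi)\cap[n-1]=\operatorname{Des}(\pi),\qquad \operatorname{cDes}(\rho\pi)=\operatorname{cDes}(\pi)+1,\qquad \varnothing\ne\operatorname{cDes}(\pi)\ne[n].$$
Write $C_\lambda$ for the class of cycle type $\lambda$, and $\mu$ for the Möbius function.

### Previous results

* Adin, Hegedüs and Roichman [AHR] proved that $C_\lambda$ has a CDE if and only if $\lambda$ is not $(r^s)$ with $r$ square-free. They asked for an explicit construction.
* Adin and Roichman [AR] gave such a construction for classes of involutions. Related equidistribution results for shuffles of cycles appear in [AEGR].
* Khachatryan-Raziel [K] conjectured that $\{\pi\in S_n:\pi^d=1\}$ has a CDE if and only if $\gcd(d,n)>1$. He proved necessity, and proved sufficiency when $d$ is a prime power.

### New results

For a partition $\lambda$ with $s_r$ parts equal to $r$, define
$$a_\lambda=\sum_{r\ge2,\ s_r>0}(2s_r-1),\qquad b_\lambda=-1+\sum_{r\ge 1,\ s_r>0}\beta(r,s_r),$$
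where
$$\beta(r,s)=\begin{cases}1,&r=1,\\ 2s,&r=2,\\ (r-1)s,&r\ge3\text{ odd},\\ (r-2)s+1,&r\ge4\text{ even}.\end{cases}$$
Say that $\lambda$ **covers** an integer $j$ if $a_\lambda<2j\le b_\lambda$, with one exception: for $s\ge3$, the partition $(5^s)$ does not cover $2s-1$.

**Theorem A.** *Let $\Lambda$ be any set of partitions of $n$. The set $\bigcup_{\lambda\in\Lambda}C_\lambda$ has a CDE if and only if the following three conditions hold.*

1. *$\sum_{(r^s)\in\Lambda}\mu(r)=0$.*
2. *If $(1^n)\in\Lambda$, then every integer $j$ with $0<j<n/3$ is covered by a member of $\Lambda$.*
3. *If $n$ is even and $(2^{n/2})\in\Lambda$, then every integer $j$ with $n/3\le j<n/2$ is covered by a member of $\Lambda$.*

The main theorem of [AHR] is the case $|\Lambda|=1$.

**Corollary B.** *Let $S\subseteq[n]$, and let $A_S\subseteq S_n$ consist of the permutations whose cycle lengths all lie in $S$. If $n$ is even, $1\notin S$, and $2$ is the only even element of $S$, then $A_S$ has no CDE. In all other cases, $A_S$ has a CDE if and only if $\sum_{r\in S,\ r\mid n}\mu(r)=0$.*

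*In particular, $\{\pi\in S_n:\pi^d=1\}$ has a CDE if and only if $\gcd(d,n)>1$.*

The next theorem makes the existence theorem of [AHR] constructive. Suppose that $\pi$ has at least two different cycle lengths, and let $\kappa(i)$ be the length of the cycle containing $i$. Place $[n]$ on a circle. Let $t(i)$ be the first element of the maximal arc containing $i$ on which $\kappa$ is constant. Let $<_t$ denote the order $t,t+1,\dots,t-1$ on $[n]$. Put
$$\operatorname{GDes}(\pi)=\bigl\{i\in[n]:\ \kappa(i)>\kappa(i+1),\ \text{ or }\ \kappa(i)=\kappa(i+1)\text{ and }\pi(i)>_{t(i)}\pi(i+1)\bigr\}.\tag{1}$$

**Theorem C.** *Suppose that $\lambda$ is not $(r^s)$ with $r$ square-free. Section 4 constructs a set $\mathcal U$, a map $\operatorname{GDes}:\mathcal U\to2^{[n]}$, a permutation $\rho$ of $\mathcal U$, and a bijection $\Phi:C_\lambda\to\mathcal U$ for which $(\operatorname{GDes}\circ\,\Phi,\ \Phi^{-1}\rho\,\Phi)$ is a CDE on $C_\lambda$.*

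*If $\lambda$ has two different parts, then $\mathcal U=C_\lambda$, the map $\operatorname{GDes}$ is given by (1), and $\rho$ is conjugation by the cycle $(1\,2\cdots n)$.*

The proof is bijective and uses neither characters nor Schur positivity. All CDEs on a set have the same distribution of $\operatorname{cDes}$ [ARR, Lemma 2.2], so the theorem also gives a subtraction-free description of that distribution. The statistic $\operatorname{GDes}$ is given in closed form in all cases. The bijection $\Phi$, and $\rho$ in the rectangular case, use Gordon's recursion [G]; we make no claim about their running time.

Finally, let $\operatorname{CDes}(\pi)=\{i\in[n]:\pi(i)>\pi(i+1)\}$ be Cellini's cyclic descent set [C]. The following was conjectured in [AHR, §7.2].

**Theorem D.** *For $n\ge2$, the multiset $\{\operatorname{CDes}(\pi):\pi\in C_\lambda\}$ is invariant under cyclic shift if and only if $\lambda=(2,1)$ or $\lambda=(3,1)$.*

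## 2. Hook polynomials

For $A\subseteq S_n$ let
$$M_A(x)=\sum_{k=0}^{n-1}\#\{\pi\in A:\operatorname{Des}(\pi)=[k]\}\,x^k,$$
and write $M_\lambda=M_{C_\lambda}$. We use the following results of [AHR].

**(H1)** (§3.2, with [GR].) A conjugation-invariant set $A$ has a CDE if and only if $M_A/(1+x)$ is a polynomial with nonnegative coefficients.

**(H2)** (§3.3.) $M_\lambda(-1)=\mu(r)$ if $\lambda=(r^s)$, and $M_\lambda(-1)=0$ otherwise.

**(H3)** (§4.) If $\lambda$ has $t$ different part sizes, then $M_\lambda=(1+x)^{t-1}\prod_{s_r>0}M_{(r^{s_r})}$.

**(H4)** (§5.1, §6.2.) We have $(1+x)M_{(r)}=\sum_{j=0}^r f_jx^j$, where
$$f_j=\frac1r\sum_{d\mid\gcd(r,j)}\mu(d)(-1)^{j+j/d}\binom{r/d}{j/d}.$$
Put $P_j=1+x^jy$ for odd $j$, and $P_j=(1-x^jy)^{-1}$ for even $j$. Then
$$1+(1+x)\sum_{s\ge1}M_{(r^s)}y^s=\prod_jP_j^{f_j}.$$
In particular, $M_{(1^s)}=1$ and $M_{(2^s)}=M_{(3^s)}=x^{2s-1}$.

**(H5)** (Proposition 5.2.) The coefficients $m_k$ of $M_{(r)}$ weakly increase for $k\le\lfloor(r-1)/2\rfloor$ and weakly decrease for $k\ge\lceil(r-1)/2\rceil$.

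In a union of classes, the individual polynomials $M_\lambda$ need not be divisible by $1+x$. We therefore divide them from both ends. For $M=\sum m_ix^i$ put
$$u_k(M)=\sum_{i\le k}(-1)^{k-i}m_i,\qquad v_k(M)=\sum_{i>k}(-1)^{i-k-1}m_i.$$
Then $u_k-v_k=(-1)^kM(-1)$. If $M=\varepsilon x^c+(1+x)G$, then
$$u_k=[x^k]G+\varepsilon(-1)^{k-c}\chi(k\ge c),\qquad v_k=[x^k]G-\varepsilon(-1)^{k-c}\chi(k<c),\tag{2}$$
where $\chi$ denotes the indicator of a statement. The *support* of a polynomial is the set of exponents with nonzero coefficient.

For $r\ge4$ put $\varepsilon=|\mu(r)|$. If $\mu(r)=-1$, let $c=3$. If $\mu(r)=1$, let $c$ be the even member of $\{r-3,r-2\}$. If $\mu(r)=0$, terms involving $c$ are absent. Call $r$ *special* if $\varepsilon=1$ and $c=r-2$. This means that $r=5$, or that $r$ is even and $\mu(r)=1$.

**Lemma 2.1.** *For $r\ge4$,*
$$M_{(r)}=\varepsilon x^c+(1+x)\sum_{j=1}^{r-3}g_jx^j,$$
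*where the $g_j$ are positive integers, except that $g_{r-3}=0$ when $r$ is special.*

*Proof.* For $r\le7$, (H4) gives
$$M_{(4)}=(1+x)x,\qquad M_{(5)}=x^3+(1+x)x,$$
$$M_{(6)}=x^4+(1+x)(x+x^2),\qquad M_{(7)}=x^3+(1+x)(x+x^2+x^3+x^4).$$
Let $r\ge8$. By (H4),
$$f_0=f_r=0,\quad f_1=f_{r-1}=1,\quad 4\le f_2,f_{r-2}\le \frac r2,\quad f_3=f_{r-3}\ge\frac{r(r-3)}6.$$
Hence, for $M=M_{(r)}$, we have $u_0=v_{r-2}=0$ and $u_1=v_{r-3}=1$. Moreover,
$$u_2=f_2-2\ge2,\qquad u_3=f_3-2f_2+3\ge\frac{(r-3)(r-6)}6>1.$$
The same computation at the other end gives $v_{r-4},v_{r-5}\ge2$.

Now $u_k-u_{k-2}=m_k-m_{k-1}$ and $v_k-v_{k+2}=m_{k+1}-m_{k+2}$. By (H5), for each $2\le k\le r-4$ at least one of $u_k,v_k$ is at least $2$. They differ by at most $1$, so both are positive.

By (H2) and the parity of $c$, the polynomial $M_{(r)}-\varepsilon x^c$ is divisible by $1+x$. By (2), the coefficient of $x^j$ in the quotient is $u_j$ for $j<c$ and $v_j$ for $j\ge c$; it equals both if $\varepsilon=0$. This proves the lemma, since for special $r$ we have $g_{r-3}=v_{r-3}-1=0$. ∎

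**Lemma 2.2.** *Let $\lambda=(r^s)$ with $r\ge4$, and write $a=a_\lambda$, $b=b_\lambda$. Put $c_s=4s-1$ if $\mu(r)=-1$, and $c_s=cs$ if $\mu(r)=1$. Then*
$$M_\lambda=\varepsilon x^{c_s}+(1+x)G_s,$$
*where $G_s$ has nonnegative coefficients and support contained in $[a,b-1]$.*

*If $r$ is not special, the support equals $[a,b-1]$. If $r$ is special, then $c_s=b$ and the support contains $[a,b-2]$. For $r=5$,*
$$G_s=sx^{2s-1}+(1+x)\sum_{i=1}^{s-1}(s-i)x^{2s+2i-2}.\tag{3}$$

*Proof.* We have $P_cP_{c+1}=1+(1+x)\sum_{s\ge1}x^{c_s}y^s$. As in [AHR, §6.3], $P_jP_{j+1}^2P_{j+2}=1+(1+x)^2Q_j$, where
$$Q_j=\frac{x^jy}{(1-x^{j+1}y)^2}\quad(j\text{ odd}),\qquad Q_j=\frac{x^jy}{(1-x^jy)(1-x^{j+2}y)}\quad(j\text{ even}).$$
Substituting Lemma 2.1 into (H4) gives the stated decomposition, with
$$\sum_{s\ge1}G_sy^s=(P_cP_{c+1})^\varepsilon\cdot\frac{\prod_j\bigl(1+(1+x)^2Q_j\bigr)^{g_j}-1}{(1+x)^2}.\tag{4}$$
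This series has nonnegative coefficients.

Since $f_0=f_r=0$ and $f_1=f_{r-1}=1$, the coefficient of $y^s$ in $\prod P_j^{f_j}$ has support in $[2s-1,\beta(r,s)]=[a,b+1]$. Thus $M_\lambda$ has support in $[a,b]$. By nonnegativity, $G_s$ has support in $[a,b-1]$.

For $r=5$ the series (4) is $P_3P_4Q_1$. This gives (3), whose support is $[a,b-2]$.

Let $r\ne5$, and let $j$ be even with $2\le j\le r-3$. Then $g_{j-1},g_j\ge1$, so (4) is coefficientwise at least $Q_{j-1}+Q_j+x^2Q_{j-1}Q_j$. In the coefficient of $y^s$, these three terms supply respectively the exponents
$$js-1;\qquad js,\ js+2,\ \dots,\ js+2s-2;\qquad js+1,\ js+3,\ \dots,\ js+2s-3.$$
So the support of $G_s$ contains $[js-1,(j+2)s-2]$. The union of these intervals is $[a,b-1]$ for odd $r$, and $[a,b-2]$ for even $r$. If $r$ is even and not special, then $g_{r-3}\ge1$, and $Q_{r-3}$ supplies the exponent $b-1$. The equality $c_s=b$ for special $r$ follows from the definitions. ∎

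For $\lambda\vdash n$ and $0\le k\le n-2$, define
$$w_k(\lambda)=\begin{cases}u_k(M_\lambda),&k<2n/3-1,\\ v_k(M_\lambda),&k\ge2n/3-1.\end{cases}$$
With this threshold, only two classes can have a negative $w_k$.

**Proposition 2.3.**

*(a) For every $\lambda$, the support of $M_\lambda$ is $[a_\lambda,b_\lambda]$.*

*(b) Let $\lambda\ne(1^n),(2^{n/2})$. Then $w_k(\lambda)\ge0$ for all $k$, and $w_{2j-1}(\lambda)>0$ if and only if $\lambda$ covers $j$.*

*Proof.* For rectangles, (a) follows from (H4) and Lemma 2.2. The general case follows from (H3).

For (b), write $a=a_\lambda$ and $b=b_\lambda$. Note that $a<2j\le b$ is equivalent to $2j-1\in[a,b-1]$. We distinguish five cases.

*Case 1: $M_\lambda(-1)=0$.* Here $w_k$ is the coefficient of $x^k$ in $M_\lambda/(1+x)$. By (H3) and (a), or by Lemma 2.2, this quotient is nonnegative with support $[a,b-1]$.

In the remaining cases $\lambda=(r^s)$ with $r\ge3$ square-free.

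*Case 2: $r=3$.* Here $M_\lambda=x^{2n/3-1}$, so every $w_k$ is zero. Also $a=b$, so $\lambda$ covers nothing.

*Case 3: $\mu(r)=-1$ and $r\ge7$.* The integer $c_s=4s-1$ is odd and less than $2n/3-1$. By (2),
$$w_k=[x^k]G_s+(-1)^{k+1}\chi(c_s\le k<2n/3-1).$$
The indicator vanishes outside $[a,b-1]$, and $[x^k]G_s\ge1$ inside that interval. The claim follows.

*Case 4: $\mu(r)=1$.* Either $r\ge6$ is even or $r\ge15$ is odd. Thus $c_s$ is even and $2n/3\le c_s\le b$. By (2),
$$w_k=[x^k]G_s+(-1)^{k+1}\chi(2n/3-1\le k<c_s).$$
The argument of Case 3 applies, except at $k=b-1$ when $r$ is special. There $k=c_s-1$ is odd and the indicator equals $1$, so $w_k>0$.

*Case 5: $r=5$.* By (2),
$$w_k=[x^k]G_s+(-1)^k\chi(10s/3-1\le k<4s-1).$$
This is nonnegative for even $k$, and zero outside $[a,b-1]$. The odd $k\in[a,b-1]$ are $k=2s+2i-1$ with $0\le i<s$, and for these (3) gives $[x^k]G_s=s-i$. So $w_k\ge0$ for these $k$, with equality exactly when $k=4s-3$ and $4s-3\ge10s/3-1$. The last inequality means $s\ge3$. This is the exception in the definition of covering. ∎

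## 3. Proofs of Theorem A, Corollary B and Theorem D

*Proof of Theorem A.* Let $A=\bigcup_{\lambda\in\Lambda}C_\lambda$, so that $M_A=\sum_{\lambda\in\Lambda}M_\lambda$. By (H2), condition 1 says that $1+x$ divides $M_A$. Assume this. For $0\le k\le n-2$, the coefficient of $x^k$ in the quotient is
$$d_k=u_k(M_A)=v_k(M_A)=\sum_{\lambda\in\Lambda}w_k(\lambda).$$
Since $M_{(1^n)}=1$ and $M_{(2^{n/2})}=x^{n-1}$,
$$w_k(1^n)=(-1)^k\chi(k<2n/3-1),\qquad w_k(2^{n/2})=(-1)^k\chi(k\ge2n/3-1).$$
By Proposition 2.3(b), $d_k\ge0$ for even $k$.

Let $k=2j-1$, so that $0<j<n/2$. At most one summand of $d_k$ is negative, and it then equals $-1$. This happens exactly when $(1^n)\in\Lambda$ and $j<n/3$, or when $(2^{n/2})\in\Lambda$ and $j\ge n/3$. In these cases $d_k\ge0$ if and only if another summand is positive, that is, if and only if a member of $\Lambda$ covers $j$. Now apply (H1). ∎

*Proof of Corollary B.* Condition 1 reads $\sum_{r\in S,\,r\mid n}\mu(r)=0$. It is necessary, so assume it.

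We first show that condition 2 holds. If $1\in S$, then $S$ also contains a square-free divisor $r>1$ of $n$. For $0<j<n/r$, the partition $(r^j,1^{n-rj})$ covers $j$. This suffices if $r\le3$. If $r\ge5$, put $s=n/r$. Since $\beta(r,s)\ge2n/3$, the partition $(r^s)$ covers every $j$ with $s\le j<n/3$. The exception for $(5^s)$ does not intervene, because $2s-1\ge 5s/3$ when $s\ge3$.

For condition 3, suppose that $n$ is even and $2\in S$. If $1\in S$, then $(2^j,1^{n-2j})$ covers $j$ for all $0<j<n/2$, so the condition holds.

Suppose next that $S$ contains an even $e\ge4$, and put $q=\lfloor n/e\rfloor\ge 1$. For $1\le i\le q$, the partition $\lambda=(e^i,2^{(n-ei)/2})$ has $b_\lambda=n-2i$ and $a_\lambda<n-(e-2)i$. It therefore covers $n/2-h$ whenever $i\le h\le(e-2)i/2$. Taking $i=\min(h,q)$, we cover $n/2-h$ for all $1\le h\le(e-2)q/2$. Since
$$n\le eq+e-2\le3(e-2)q,$$
this range includes all $1\le h\le n/6$. So condition 3 holds.

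In the remaining case, $1\notin S$ and $2$ is the only even element of $S$. Condition 1 gives a divisor $r>1$ of $n$ with $\mu(r)=1$. Thus $n\ge6$, and condition 3 requires $n/2-1$ to be covered. The partition $(2^{n/2})$ covers nothing. Every other allowed $\lambda$ has at least two odd parts, so $b_\lambda\le n-3$. Hence condition 3 fails.

For the last assertion take $S=\{r\le n:r\mid d\}$. Then $1\in S$, and $\sum_{r\mid\gcd(d,n)}\mu(r)$ vanishes exactly when $\gcd(d,n)>1$. ∎

*Proof of Theorem D.* On $C_{(2,1)}$, Cellini's sets are $\{1,2\},\{2,3\},\{1,3\}$. On $C_{(3,1)}$, each set $\{i,i+1\}$ occurs once, and $\{1,3\}$ and $\{2,4\}$ occur twice each. Both multisets are invariant. All other types $(r,1^{n-r})$ are excluded by the two propositions of [AHR, §7.2].

So let $\lambda$ have at least two parts greater than $1$, and suppose that the multiset is invariant. Let $r>1$ be a part, and obtain $\nu$ by deleting one copy of $r$ from $\lambda$. By Proposition 2.3(a), some $\sigma\in C_\nu$ has $\operatorname{Des}(\sigma)=[a_\nu]$. The permutation
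$$\pi_r=[\sigma(1),\dots,\sigma(n-r),\ n-r+2,\dots,n,\ n-r+1]\in C_\lambda$$
satisfies $\operatorname{CDes}(\pi_r)+1=[a_\nu+1]\cup\{n\}$. Hence some element of $C_\lambda$ has descent set $[a_\nu+1]$.

If $r$ is a repeated part, then $a_\nu+1=a_\lambda-1$, contradicting Proposition 2.3(a). So the parts greater than $1$ are distinct, and $a_\nu+1=a_\lambda$ for each of them. Two different parts $r,r'>1$ give different permutations $\pi_r,\pi_{r'}$ with the same Cellini set. Invariance then gives $[x^{a_\lambda}]M_\lambda\ge2$. But this coefficient is $1$ by (H3), since $M_{(1^s)}=1$ and $M_{(r)}$ has lowest term $x$ for $r\ge2$. ∎

## 4. The construction

This section proves Theorem C. It is independent of Sections 2 and 3.

### 4.1 Two tools

A *necklace* is a word up to rotation. It is *primitive* if its rotations are all distinct. Let $n\in J\subseteq[n]$. The *cells* of $J$ are the intervals obtained by cutting $[n]$ after each element of $J$, ordered from left to right. Let $\mathcal O(J)$ be the set of multisets of primitive necklaces, with lengths the parts of $\lambda$, whose letters are cells and in which each cell $K$ occurs $|K|$ times in total.

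When all the orders in the next lemma are the usual one, it is the Gessel–Reutenauer bijection [GR]. We adapt their proof.

**Lemma 4.1.** *For each cell $K$, let $<_K$ be a total order on $[n]$ obtained by rearranging the cells while keeping the order inside each. Consider the $\pi\in C_\lambda$ such that $\pi(i)<_K\pi(j)$ whenever $i<j$ lie in a common cell $K$. Replacing each entry of the cycle form by its cell maps these permutations bijectively onto $\mathcal O(J)$.*

*Proof.* Order infinite sequences $K_0K_1\cdots$ of cells by their first difference. Use the usual order at index $0$, and $<_{K_{t-1}}$ at index $t>0$. This is a total order.

Given $\pi$ as above, let $z(i)$ be the sequence of cells of $i,\pi(i),\pi^2(i),\dots$. If $i<j$, then $\pi^t(i)<\pi^t(j)$ for as long as the two sequences agree. Hence $z(i)\le z(j)$, and in case of equality $\pi^t(i)<\pi^t(j)$ for all $t$. In that case $i$ and $j$ lie in different cycles, since $j=\pi^d(i)$ would give $i<\pi^d(i)<\pi^{2d}(i)<\cdots$. So the necklaces are primitive, and the copies of a repeated necklace are ordered in the same way at every position.

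Thus $\pi$ is recovered as follows. Fix an order on the copies of each necklace. Number all positions $1,\dots,n$ in increasing order of the sequences read from them, breaking ties by the order of the copies. The resulting permutation does not depend on the order of the copies.

Conversely, apply this procedure to any element of $\mathcal O(J)$. The positions labelled $K$ receive the numbers in $K$. If $i<j$ lie in $K$, then their successors either lie in different cells, in increasing $<_K$-order, or lie in one cell, in increasing order. So the permutation has the required property. ∎

**Lemma 4.2** (Gordon [G]). *Let $X,Y$ be finite sets, each with a statistic $D$ whose values are subsets of a finite set $N$. Suppose that for each $I\subseteq N$ we are given a bijection*
$$\phi_I:\{x\in X:D(x)\subseteq I\}\to\{y\in Y:D(y)\subseteq I\}.$$
*The following rule defines a $D$-preserving bijection $\Phi:X\to Y$, recursively in $|D(x)|$. Put $I=D(x)$ and $y=\phi_I(x)$. While $D(y)\ne I$, replace $y$ by $\phi_I(\Phi^{-1}(y))$. Then set $\Phi(x)=y$.*

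*Proof.* By induction, $\phi_I\Phi^{-1}$ is an injection from $\{y:D(y)\subsetneq I\}$ into $\{y:D(y)\subseteq I\}$. Its directed graph consists of disjoint cycles and paths. The paths start at the elements $\phi_I(x)$ with $D(x)=I$, and they end at the elements $y$ with $D(y)=I$. ∎

By Lemma 4.1 with the usual orders, $\{\pi\in C_\lambda:\operatorname{Des}(\pi)\subseteq J\}$ is in bijection with $\mathcal O(J)$. It therefore suffices to construct $(\mathcal U,\operatorname{GDes},\rho)$ with the following two properties.

**(U1)** For all $U\in\mathcal U$, we have $\operatorname{GDes}(\rho U)=\operatorname{GDes}(U)+1$ and $\varnothing\ne\operatorname{GDes}(U)\ne[n]$.

**(U2)** For each $J\ni n$, there is an explicit bijection $\{U:\operatorname{GDes}(U)\subseteq J\}\to\mathcal O(J)$.

Indeed, Lemma 4.2 with $N=[n-1]$ then yields $\Phi$ with $\operatorname{GDes}(\Phi\pi)\cap[n-1]=\operatorname{Des}(\pi)$. The strategy of passing through a model with a rotation follows [AR].

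### 4.2 At least two cycle lengths

Take $\mathcal U=C_\lambda$, with the statistic (1) and with $\rho$ conjugation by $(1\,2\cdots n)$. The rule (1) commutes with rotation of the circle. Since $\kappa$ is nonconstant, it has both a cyclic ascent and a cyclic descent. This proves (U1).

Fix $J\ni n$. Cut the cells of $J$ further wherever $\kappa$ changes, and call the pieces *subcells*. Then $\operatorname{GDes}(\pi)\subseteq J$ if and only if $\kappa$ weakly increases on each cell and $\pi$ is increasing on each subcell with respect to $<_{t(i)}$.

The element $t(i)$ is determined by $\kappa$, is constant as $i$ runs over a subcell, and is itself the first element of a subcell. So Lemma 4.1 applies for each fixed $\kappa$. It identifies these permutations with multisets of primitive necklaces on the subcells, in which a subcell with $\kappa=r$ occurs only in necklaces of length $r$.

Now replace each subcell by the cell containing it. This is injective on the subcells with a given value of $\kappa$, so it preserves primitivity. It is also reversible. Given an element of $\mathcal O(J)$, let $\kappa$ weakly increase on each cell $K$, taking the value $r$ as often as $K$ occurs in necklaces of length $r$. Then replace those occurrences of $K$ by the corresponding subcell. This proves (U2).

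### 4.3 Rectangles

Let $\lambda=(r^s)$ with $r$ not square-free. Let $p$ be the least prime with $p^2\mid r$, and write $r=pm$. Thus $p\mid m$. We need a nonconstant colouring to play the role of the cycle length.

A *block* is a word $B=b_1\cdots b_p$ over a totally ordered alphabet. Its *colour*, an element of $\{0,\dots,p-1\}$, is the residue modulo $p$ of its major index $\sum_{i<p,\ b_i>b_{i+1}}i$. Constant blocks have colour $0$. For the general connection between necklaces and the major index, see [AS].

Let $RB=b_2\cdots b_pb_1$. Applying $R$ lowers the colour, modulo $p$, by the number of cyclic descents of $B$. For nonconstant $B$ this number lies strictly between $0$ and $p$. So a nonconstant $B$ has a unique rotation $B^{[c]}$ of each colour $c$. Define its *phase* $h(B)\in\mathbb Z/p$ by $B=R^{h(B)}B^{[0]}$.

A *block necklace* is a primitive necklace of $m$ blocks whose colours sum to $1$ modulo $p$. Since $p\mid m$, **every block necklace uses at least two colours**.

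**Lemma 4.3.** *There is an explicit bijection from primitive necklaces of length $pm$ to block necklaces that preserves the multiset of letters.*

*Proof.* Let $z=(z_i)_{i\in\mathbb Z}$ have period $pm$ but not period $m$. Put $B_i=z_iz_{i+m}\cdots z_{i+(p-1)m}$. Then $B_{i+m}=RB_i$, and some $B_i$ is nonconstant.

If $B_i$ is constant, let $E_i=B_i$. Otherwise let $j>i$ be least with $B_j$ nonconstant, and put
$$E_i=B_i^{[h(B_j)-h(B_i)]}.$$
Shifting $i$ by $m$ raises each phase by $1$. So $E=(E_i)$ has period $m$, and the sum of its colours over a period telescopes to $1$.

Conversely, let $E$ be an $m$-periodic sequence of blocks with colour sum $1$. Some $E_i$ is nonconstant. Each of the $p$ choices of phase for the corresponding $B_i$ determines all other phases, and the colour sum ensures that $B_{j+m}=RB_j$ for all $j$. Thus $E$ has exactly $p$ preimages, namely the shifts of one sequence $z$ by multiples of $m$.

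The map $z\mapsto E$ commutes with shifts. It therefore induces a bijection of shift orbits that divides orbit sizes by $p$. Orbits of size $pm$ correspond to orbits of size $m$. ∎

Let $\mathcal T$ consist of the sets of $s$ block necklaces that together use each letter of $[n]$ exactly once. Erasing the boundaries between the blocks of $T\in\mathcal T$ gives the cycle form of a permutation $\pi\in C_\lambda$. Let $\kappa(i)$ be the colour of the block containing $i$, and let $\iota(i)\in[p]$ be the position of $i$ in that block. Let $\mathcal T_\kappa$ be the set of $T$ with a given colour word $\kappa$.

Let $\mathcal T^0$ be the set of $T$ with $\kappa(n)\ne\kappa(1)$. For $T\in\mathcal T^0$, define
$$D(T)=\bigl\{i\in[n]:(\kappa(i),\iota(i),\pi(i))>(\kappa(i+1),\iota(i+1),\pi(i+1))\bigr\},$$
where triples are compared lexicographically.

Write $\partial\kappa=\{i\in[n]:\kappa(i)\ne\kappa(i+1)\}$. For $J\supseteq\partial\kappa\cup\{n\}$, let $\mathcal B(\kappa,J)$ be the set of multisets of $s$ block necklaces on the cells of $J$ in which each cell $K$ occurs $|K|$ times, always in blocks of colour $\kappa(K)$.

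**Lemma 4.4.** *Let $\kappa(n)\ne\kappa(1)$ and $J\supseteq\partial\kappa$. Replacing letters by their cells is a bijection*
$$\{T\in\mathcal T_\kappa:D(T)\subseteq J\}\to\mathcal B(\kappa,J).$$

*Proof.* The condition $D(T)\subseteq J$ says that, on each cell, $\iota$ weakly increases and $\pi$ increases wherever $\iota$ is constant. On the other side, an element of $\mathcal B(\kappa,J)$ determines a unique function $\iota$ that weakly increases on each cell $K$ and takes the value $e$ there as often as $K$ occurs in position $e$ of a block.

Fix $\iota$, and cut the cells wherever $\iota$ changes. The new cells are indexed by pairs $(K,e)$. A primitive necklace of blocks is the same as a primitive necklace of such pairs in which $e$ runs cyclically through $1,\dots,p$. So Lemma 4.1, with the usual orders, gives the bijection, provided that colours are preserved.

If two letters of a block lie in the same cell, then the left one has the smaller value of $\iota$ and is therefore the smaller letter. Hence a block and its image have the same descents, and so the same colour. ∎

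**Shifting.** Put $\kappa^t(i)=\kappa(i-t)$. If $J\supseteq\partial\kappa$ and $n$ belongs to both $J$ and $J+t$, there is a bijection
$$\mathcal B(\kappa,J)\to\mathcal B(\kappa^t,J+t).\tag{5}$$
Rename each cell $K$ as $K+t$, and then replace each nonconstant block by its unique rotation having the original colour. This is a colour-preserving bijection on blocks, so it takes block necklaces bijectively to block necklaces.

Suppose that $\kappa(n)\ne\kappa(1)$, and let $\ell$ be the length of the last constant run of $\kappa$. Write $\ell(T)=\ell$ for $T\in\mathcal T_\kappa$. The word $\kappa^\ell$ is obtained by moving that run to the front. This operation permutes the words with $\kappa(n)\ne\kappa(1)$.

For every $J\supseteq\partial\kappa$, Lemma 4.4 and (5) give a bijection
$$\{T\in\mathcal T_\kappa:D(T)\subseteq J\}\to\{T'\in\mathcal T_{\kappa^\ell}:D(T')-\ell\subseteq J\}.$$
Apply Lemma 4.2 with $N=[n]\setminus\partial\kappa$ and the statistics $D(T)\cap N$ and $(D(T')-\ell)\cap N$. On $\partial\kappa$, descents are determined by $\kappa$ alone. Combining the resulting bijections over all $\kappa$, we obtain a permutation $\theta$ of $\mathcal T^0$ with
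$$D(\theta T)=D(T)+\ell(T).$$

**The model.** Define
$$\mathcal U=\{(T,t):T\in\mathcal T^0,\ 0\le t<\ell(T)\},\qquad \operatorname{GDes}(T,t)=D(T)+t,$$
$$\rho(T,t)=\begin{cases}(T,t+1),&t+1<\ell(T),\\ (\theta T,0),&t+1=\ell(T).\end{cases}$$
Then $\rho$ is a bijection that shifts $\operatorname{GDes}$ by $1$. Since $\kappa$ is nonconstant, $D(T)$ is neither empty nor all of $[n]$. This proves (U1).

To prove (U2), associate with $(T,t)$ the word $\gamma=\kappa^t$. Every nonconstant word $\gamma$ arises from a unique pair $(\kappa,t)$ with $\kappa(n)\ne\kappa(1)$ and $0\le t<\ell$. Indeed, $t=0$ if $\gamma(n)\ne\gamma(1)$, and otherwise $t$ is the length of the first run of $\gamma$.

Fix $J\ni n$. Then $\operatorname{GDes}(T,t)\subseteq J$ if and only if $\gamma$ weakly increases on each cell of $J$ and $D(T)\subseteq(J\cup\partial\gamma)-t$. By Lemma 4.4 and (5), these pairs $(T,t)$ are in bijection with
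$$\bigsqcup_\gamma\mathcal B(\gamma,J\cup\partial\gamma),$$
where $\gamma$ runs over the nonconstant words that weakly increase on each cell of $J$.

Replace each cell of $J\cup\partial\gamma$ by the cell of $J$ containing it. On the cells of one colour this is an order-preserving injection. It therefore preserves the colours of blocks, and each block can be recovered from its image. We obtain a multiset of $s$ block necklaces on the cells of $J$, using each cell $K$ exactly $|K|$ times.

Every such multiset arises exactly once. The word $\gamma$ is recovered by counting the occurrences of each cell in blocks of each colour, and it is nonconstant because every block necklace uses at least two colours. Finally, Lemma 4.3 identifies these multisets with $\mathcal O(J)$. This proves (U2) and completes the proof of Theorem C. ∎

**Example.** For $\lambda=(4)$ we have $p=m=2$, and $\mathcal T^0$ has four elements.

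| $T$ | $\kappa$ | $\ell(T)$ | sets $\operatorname{GDes}(T,t)$ |
|---|---|---|---|
| $(12,\,43)$ | $0011$ | $2$ | $\{3,4\},\ \{1,4\}$ |
| $(34,\,21)$ | $1100$ | $2$ | $\{1,2\},\ \{2,3\}$ |
| $(13,\,42)$ | $0101$ | $1$ | $\{2,4\}$ |
| $(24,\,31)$ | $1010$ | $1$ | $\{1,3\}$ |

Deleting $4$ from these sets gives, in order, the descent sets of the six $4$-cycles $2341$, $4123$, $4312$, $3421$, $2413$, $3142$.
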